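# The largest gap in the number of $k$-faces of a simple $d$-polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large must $n$ be before divisibility alone decides whether some simple $d$-polytope has $n$ faces of dimension $k$? Björner and Linusson proved that a threshold $N(d,k)$ exists, found its asymptotics for $k=0$, and left the general case open. We show that
$$N(d,k)\sim\sqrt{\frac{2qd}{k+1}}\binom{d+1}{k+1}$$
uniformly for $1\le k\le d^{1/200}$, with an explicit $q\in\{1,2\}$. For $k\ge\varepsilon d$ the order of magnitude is $\big(\frac{d+1}{k+1}\big)^{\alpha(d)}\binom{d+1}{k+1}$, where $\alpha$ is the inverse Ackermann function. For all $k$ we replace the known upper bound $\frac12d^2\binom d{k+1}^3$ by $O\big(d^2\binom{d+1}{k+1}\big)$.

## 1. Introduction

Let $d\ge2$ and $0\le k<d$. Call $n$ *realizable* if some simple $d$-polytope has exactly $n$ faces of dimension $k$. Björner and Linusson [BL] computed the greatest common divisor $G(d,k)$ of the realizable numbers, and proved that only finitely many of its positive multiples are not realizable. These are the *gaps*, and $N(d,k)$ is the largest one. It is natural to measure it against the simplex, so we put
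$$R(d,k)=N(d,k)\Big/\binom{d+1}{k+1},\qquad \rho=\frac{d+1}{k+1}.$$

The problem goes back to the work of Lee [Le] and Prabhu [Pr] on vertices. That case was settled in [BL]: $R(d,0)$ is asymptotic to $\sqrt{2d}$ for even $d$ and to $\sqrt d$ for odd $d$. The answer for edges follows, since $2f_1=df_0$. For the remaining cases [BL, Theorems 10 and 11] give
$$N(d,k)<\tfrac12d^2\binom d{k+1}^3,\qquad\text{and}\qquad R(d,k)<\tfrac12(d-k)(k+1)(d+1)\quad\text{if }k\ge d/2,$$
and the true growth is left open. We know of no later improvement.

The answer depends on the size of $k$. For $1\le k\le d^{1/200}$, Theorem 11 says that $R(d,k)\sim\sqrt{2q\rho}$, where
$$q=\begin{cases}2,&\text{if $k+1$ is a power of $2$ that divides $d+2$,}\\1,&\text{otherwise.}\end{cases}\tag{1}$$
This settles the question for every fixed $k$. The first new cases are
$$N(d,2)\sim\frac{d^{7/2}}{3\sqrt6},\qquad N(d,3)\sim\begin{cases}d^{9/2}/24,&d\equiv2\pmod4,\\ d^{9/2}/(24\sqrt2),&\text{otherwise.}\end{cases}$$

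For $k\ge\varepsilon d$, Corollary 9 says that $R(d,k)\asymp\rho^{\alpha(d)}$. In the middle dimension, for instance,
$$N(d,\lfloor d/2\rfloor)\asymp 2^{d+\alpha(d)}/\sqrt d .$$
When $d-k$ is fixed, Theorem 10 gives the first two terms of $N(d,k)$.

Theorems 4 and 7 give bounds valid for all $k$. They show that always $R(d,k)=O(d^2)$, and that $R(d,k)=\Omega(d)$ for $k=\lfloor\sqrt d\rfloor$. They also show that the exponent $1/200$ cannot be raised above $1/5$. For $d^{1/200}<k=o(d)$ we do not determine the order of magnitude; there our upper and lower bounds differ by a factor that is $O(d)$.

## 2. Preliminaries

Implied constants are absolute unless stated otherwise. We write $G,N,R$ without arguments, and set
$$D=d+1,\quad r=k+1,\quad\delta=\lfloor d/2\rfloor,\quad x=1-\frac1\rho,\quad m_i=\binom{D-i}r-\binom ir .$$
We regard $m_i$ as a polynomial in $i\in\mathbb Z$. It satisfies $m_{D-i}=-m_i$. For $0\le i\le\delta$ we have $m_i=\sum_{t=i}^{d-i}\binom tk$, so $m_0\ge\dots\ge m_\delta\ge0$. The shift operator on sequences is $S$, and $\Delta=S-1$.

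A *multicomplex* is a finite nonempty set of monomials closed under taking divisors. The numbers $g_i$ of its members of degree $i$ form an *$M$-sequence*. The *weight* of either object is $w=\sum_{i=0}^\delta g_im_i$. We use the $g$-theorem of Billera–Lee [BiL] and Stanley [St] in Björner's formulation, see [BL, Theorem 1].

**Theorem 1.** *The realizable numbers are the weights of multicomplexes.* ∎

From [BL, Section 3] we take that $G=\gcd(m_1,\dots,m_\delta)$ divides $m_0$ and is at most $D$. Since $G\le m_1<m_0$ and $m_0-G$ is a gap, $R\ge\frac12$.

Let $\Sigma$ be the set of numbers $n-m_0$ with $n$ realizable. It is closed under addition, because we may take the union of two multicomplexes in disjoint sets of variables. It contains $\sigma_\lambda=m_1+\dots+m_\lambda$ for $0\le\lambda\le\delta$.

We need Macaulay's theorem, see [Z, Chapter 8]. Monomials are compared by the lexicographic order of their exponent vectors.

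* If $g$ is an $M$-sequence with $g_1\le c$, then taking the $g_i$ smallest monomials of each degree $i$ in $c$ variables gives a multicomplex.
* A sequence of nonnegative integers with $g_0=1$ is an $M$-sequence if and only if $g_{i+1}\le g_i^{\langle i\rangle}$ for $i\ge1$. Macaulay's function $a\mapsto a^{\langle i\rangle}$ is strictly increasing, fixes $0,\dots,i$, and maps $\binom{i+c-1}i$ to $\binom{i+c}{i+1}$.

In particular, every $M$-sequence satisfies
$$g_s\ge\binom{s+c-1}s\ \Longrightarrow\ g_i\ge\binom{i+c-1}i\quad\text{for all }i\le s.\tag2$$

The following is a case of the difference operator of the Hahn polynomials:
$$(\mathcal Ly)_i=i(D-i-k)(y_{i-1}-y_i)+(D-i)(i-k)(y_{i+1}-y_i)-kr\,y_i .$$

**Lemma 2.**

(i) *$m_i\le x^im_0$ for $0\le i\le\delta$. Hence a multicomplex in $c$ variables has weight at most $\rho^cm_0$.*

(ii) *If $k\ge1$, then $m_i\ge(1-i/\rho)m_0$ for $0\le i\le\delta$.*

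(iii) *$\mathcal Lm=0$.*

(iv) *If $k\le d-2$, then any $r+1$ or more consecutive $m_i$ have greatest common divisor $G$.*

*Proof.* For (i), use $\binom{D-i}r=m_0\prod_{t<i}(1-\frac r{D-t})$ and $\sum_i\binom{i+c-1}ix^i=\rho^c$.

For (ii), note that $m_0-m_i$ counts the $r$-subsets $F$ of $[D]$ that meet $[i]$, with those inside $[i]$ counted twice. Since $r\ge2$, this is at most $\sum_F|F\cap[i]|=im_0/\rho$.

The identities $i\binom{i-1}k=(i-k)\binom ik=r\binom ir$ show that $\mathcal L$ annihilates $\binom ir$. As $\mathcal L$ commutes with the reflection $i\mapsto D-i$, (iii) follows.

Finally, $\Delta^{r+1}m=0$, so any $r+1$ consecutive values generate all the others over $\mathbb Z$. Also $\gcd(m_1,\dots,m_d)=G$ by antisymmetry. This gives (iv). ∎

Our version of the Ackermann hierarchy is
$$A_1(t)=t+2,\qquad A_{c+1}(t)=A_c^{\,t}(1),$$
where the exponent denotes iteration. Thus $A_2(t)=2t+1$, $A_3(t)=2^{t+1}-1$, and $A_4$ has tower growth. For $t\ge1$ the value $A_c(t)$ is at least $t+2$ and is monotone in $c$ and $t$. Moreover
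$$A_{c+1}(t)=A_c(A_{c+1}(t-1))\ge A_c(t+1)\qquad(t\ge2).\tag3$$
Put $b=\lceil\rho\rceil\ge2$, and define
$$\alpha(d)=\min\{c:A_c(2)\ge d\},\qquad \alpha=\alpha(d,k)=\min\{c:A_c(b)\ge d\}.$$
By (3), $\alpha\le\alpha(d)\le\alpha+b-2$. Note that $\alpha\le3$ as soon as $\rho\ge\log_2d$.

## 3. The second modulus $H(d,k)$

In this section $1\le k\le d-2$. Let $H=H(d,k)$ be the greatest common divisor of all differences $m_i-m_{i+1}$, $i\in\mathbb Z$. Then $\gcd(m_i,H)=G$ for every $i$. This modulus is the origin of the factor $q$ in (1).

**Theorem 3.** *$H=qG$, and $H\le D$.*

For the proof, and for use in Section 6, define for $0\le j\le r$
$$\beta_j(i)=(-\Delta)^jm_i=\binom{D-j-i}{r-j}-(-1)^j\binom i{r-j}.$$
Put $\beta_j=\beta_j(0)$ and $H_j=\gcd(\beta_j,\dots,\beta_r)$. By Newton's formula $H_j$ is the greatest common divisor of all the $\beta_j(i)$, so $H_0=G$ and $H_1=H$. We have $\beta_j=\binom{D-j}{r-j}$ for $j<r$, and $\beta_r=1-(-1)^r$. Therefore
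$$(D-j)\beta_{j+1}=t_j\beta_j\qquad(0\le j<r)\tag4$$
with integers $0\le t_j\le r$, namely $t_j=r-j$ for $j<r-1$, and $t_{r-1}=\beta_r$.

*Proof of Theorem 3.* Let $a=d+2-r$. Then $\beta_{r-t}=\frac at\binom{a+t-1}{t-1}$ for $1\le t\le r$. If $t$ is a power of a prime $p$ and $t\mid a$, then $\binom{a+t-1}{t-1}=\prod_{0<u<t}\frac{a+u}u$ is prime to $p$. Comparing $p$-adic valuations gives
$$\gamma_s:=\gcd(\beta_{r-1},\dots,\beta_{r-s})=\frac a{\gcd(a,\operatorname{lcm}(1,\dots,s))}.$$
So $\gamma_k/\gamma_r=p$ if $r$ divides $a$ and is a power of a prime $p$, and otherwise $\gamma_k=\gamma_r$.

Now $H=\gcd(\gamma_k,\beta_r)\le a$ and $G=\gcd(\gamma_r,\beta_r)$. For odd $r$ we have $\beta_r=2$, and hence $H=G$. For even $r$ we have $\beta_r=0$, and hence $H/G=\gamma_k/\gamma_r=q$. ∎

*Example.* For $d=10$ and $k=3$ the numbers $m_0,\dots,m_5$ are $330,210,126,70,34,10$. All are congruent to $2$ modulo $4$, in agreement with $G=2$ and $H=4$.

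## 4. Upper bounds for $N(d,k)$

**Theorem 4.** *For all $0\le k<d$:*

(i) $R(d,k)=O(\rho^{\max(\alpha,4)})$;

(ii) $R(d,k)=O(\min\{d(k+1)^2,\ d^2\})$.

As in [BL, Section 4], we expand a residue modulo $m_1$ in terms of the other $m_i$. The digits will be stored in antichains, meaning finite sets of nonconstant monomials none of which divides another. For an antichain $\mathcal A$, let $w(\mathcal A)$ be the weight of the multicomplex it generates.

**Lemma 5.** *Let the antichains $\mathcal A_1,\dots,\mathcal A_s$ have altogether $n_i$ members of degree $i$, and let $K$ be a positive integer. Suppose that every multiple of $G$ is congruent modulo $m_1$ to some $\sum_{i=2}^\delta a_im_i$ with integers $|a_i|\le Kn_i$. Then $N\le2K\sum_tw(\mathcal A_t)$.*

*Proof.* Take $2K$ copies of each antichain, all in disjoint variables, and let $\Gamma$ be the multicomplex they generate. Their members are maximal in $\Gamma$, so we may delete $Kn_i-a_i$ of them in each degree $i=2,\dots,\delta$. The resulting weight is at most $w(\Gamma)$, and it differs from $\sum a_im_i$ by a fixed multiple of $G$. Thus every class of multiples of $G$ modulo $m_1$ contains a realizable number that is at most $w(\Gamma)$. Since $m_1\in\Sigma$, all larger numbers in the class are realizable. ∎

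That antichains of monomials can have Ackermannian length is known from the work of Moreno Socías [MS]; see also [AP, Section 3]. The next lemma and Lemma 8 are versions of this fact, proved here in the form we need.

**Lemma 6.** *For $c,t\ge1$ there are monomials in $c$ variables, none dividing another, with exactly one in each of the degrees $t-1,\dots,A_c(t)-3$.*

*Proof.* For $c=1$ take $y^{t-1}$. To pass from $c$ to $c+1$, let $z$ be a new variable and put $t_s=A_c^s(1)$. For $0\le s<t$, multiply the set belonging to $(c,t_s)$ by $z^{t-1-s}$. This block occupies the degrees from $t_s+t-2-s$ to $t_{s+1}+t-4-s$. These ranges are consecutive, and they run from $t-1$ to $A_{c+1}(t)-3$. A monomial in a later block has larger degree and smaller exponent of $z$, so there is no divisibility between blocks. ∎

*Proof of Theorem 4.* We may assume that $d$ is large. For (i) there are two cases.

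*Case 1: $r>D/2$.* Here $\rho<2$ and $b=2$. With $j=d-k\le\delta$ we have $m_j=1$ and $x=j/D$, and
$$\frac{m_{i-1}}{m_i}=\frac{D-i+1}{j-i+1}\le\frac{iD}j=\frac ix\qquad(2\le i\le j).$$
So the greedy algorithm writes each $0\le n<m_1$ as $\sum_{i=2}^ja_im_i$ with $0\le a_i\le i/x$.

Lemma 6 gives an antichain $u_1,\dots,u_{d-3}$ in $\alpha$ variables with $\deg u_t=t$. Let $s=\lceil1/x\rceil$. Form all products $u_tvy$, where $v$ is a monomial of degree $t$ in two new variables and $y$ is one of $s$ further variables. They form an antichain, and taking $\deg v=t-1$ gives a second one. Together these have at least $i/(2x)$ members of each degree $2\le i\le j$.

Lemmas 5 and 2(i) now give $R\le8\rho^{\alpha+2+s}$. Since $s\le2+1/(\rho-1)$, we have $\rho^s\le e\rho^2$. Hence $R=O(\rho^\alpha)$.

*Case 2: $r\le D/2$.* Let $\ell=\lfloor D/4\rfloor$. For $2\le i\le\ell$,
$$m_{i-1}-m_i=\binom{i-1}k+\binom{D-i}k\le4\binom{d-i}k\le4m_i.$$
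So a multiple of $G$ in $[0,m_1)$ equals $\sum_{i=2}^\ell a_im_i+n'$, where $0\le a_i\le4$ and $n'$ is a multiple of $G$ in $[0,m_\ell)$.

By antisymmetry and Lemma 2(iv), $\gcd(m_\ell,\dots,m_\delta)=G$. Hence $\sum_{i=\ell}^\delta a'_im_i=n'$ has an integer solution. It also has the real solution $(n'/m_\ell,0,\dots,0)$.

The relations $(\mathcal Lm)_i=0$ for $\ell<i\le\delta$, with $m_{\delta+1}$ replaced by its value $0$ or $-m_\delta$, give $\delta-\ell$ integer solutions of the homogeneous equation. They are independent because $i(D-i-k)\ne0$, so they span its real solutions. Their entries are $O(D^2)$, and each coordinate occurs in at most three of them. Express the difference of our two solutions in this basis and round the coefficients to integers. This produces an integer solution with all $a'_i=O(D^2)$.

For the digits $a_i$ we use the antichain of Lemma 6 with $(c,t)=(\alpha,b)$, and the antichains $\{y^i\}$ for $2\le i<b-1$. Their total weight is at most $(\rho^\alpha+\rho^2)m_0$. For the $a'_i$ we use
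$$\mathcal B_h=\{y_1^{e_1}y_2^{e_2}y_3^{e_3}y_4^{e_4}:2e_1+2e_2+e_3+e_4=h\}.$$
This antichain has $(h-i+1)(2i-h+1)$ members of degree $i$ for $h/2\le i\le h$, and its weight is at most $\rho^4m_0$. The choices $h=\lfloor2D/5\rfloor$ and $h=\lfloor3D/5\rfloor$ together supply at least $D^2/300$ members of each degree in $[\ell,\delta]$. Lemma 5 now gives (i).

We turn to (ii). If $\alpha\ge5$, then $d>A_4(b+\alpha-5)$ by (3), so $\rho^\alpha=O(d)$. Hence (i) implies (ii) when $r\ge\sqrt D$. For $k\le d^{1/200}$ we have $R=O(\sqrt d)$, by [BL] for $k=0$ and otherwise by Theorem 11, whose proof does not use this section. So let $k>d^{1/200}$ and $r<\sqrt D$. We reduce along successive greatest common divisors, as in Brauer [Br].

Let $h=\gcd(m_1,\dots,m_k)$. It divides $(-\Delta)^{k-1}m_1=\binom{D-k}2$, so $h<D^2$. By Lemma 2(iv) and the relation $(\mathcal Lm)_r=0$, every multiple of $G$ is congruent modulo $h$ to $am_r+a'm_{r+1}$ with $0\le a<D^2$ and $0\le a'<D$.

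Newton's formula at the point $1$ gives $m_i\equiv m_r\binom{i-1}k+B\binom{i-1}r\pmod h$ for some integer $B$. Consequently
$$im_i-(i-r)m_{i+1}\equiv\binom ikm_r\pmod h .$$
Since $\binom{k+500}k>D^2$, we can expand $a$ greedily in the numbers $\binom ik$, $k\le i<k+500$, with digits at most $r$. So every multiple of $G$ is congruent modulo $h$ to a combination of $m_k,\dots,m_{k+500}$ with coefficients $O(D+r^2)=O(D)$.

The remaining multiple of $h$ is an integer combination of $m_1,\dots,m_k$. Using $(D-i+1)m_i=(D-i+1-r)m_{i-1}$ for $i=k,\dots,2$ in turn, we bring the coefficients of $m_k,\dots,m_2$ into $[0,D)$. Now apply Lemma 5 with $K=O(D)$ to the antichains $\{y^i\}$, $2\le i\le k+500$. Their weights are at most $(i+1)m_0$, so $R=O(Dr^2)$. ∎

## 5. Existence of large gaps

Three different obstructions produce gaps.

**Theorem 7.**

(i) *If $k\ge1$ and $\rho\to\infty$, then $R(d,k)\ge(1-o(1))\sqrt{2q\rho}$.*

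(ii) *$R(d,k)=\Omega(\min\{k+1,\rho\}^2)$ for all $0\le k<d$.*

(iii) *$R(d,k)=\Omega(\rho^{\alpha-6})$ for all $0\le k<d$.*

Part (i) extends the argument for vertices in [BL, Theorem 13]. Part (ii) counts $M$-sequences by splitting off a nonincreasing tail, as in [SZ]. For (iii) we show that a light multicomplex can attain a suitably chosen weight only if it has minimal nonmembers at many scales. The following lemma limits their number.

**Lemma 8.** *Let $y_0\ge1$ be an integer and $y_{t+1}=y_t^5$. Let $u_0>\dots>u_{s-1}$ be monomials in $c$ variables with strictly increasing degrees and $\deg u_t\le y_t$. Then $3y_s\le A_{c+2}(3y_0)$.*

*Proof.* If $c=1$, then $s\le1$, and $3y^5\le2\cdot8^y-1=A_3(3y)$ for all integers $y\ge1$.

With $c+1$ variables, the exponent of the first variable is nonincreasing and at most $y_0$. It therefore cuts the sequence into at most $y_0+1$ blocks on which it is constant. Delete that variable and apply the induction hypothesis to each block. With $A=A_{c+2}$, and using $3y_0\le A^{2y_0-1}(1)$, we get
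$$3y_s\le A^{y_0+1}(3y_0)\le A^{3y_0}(1)=A_{c+3}(3y_0).\qquad∎$$

*Proof of Theorem 7.* (i) Fix $0<\varepsilon<1$ and let $t=\lfloor(1-\varepsilon)\sqrt{2q\rho}\rfloor$. Suppose that $tm_0+H$ is the weight of a multicomplex with $T$ members, all of degree at most $\delta$. This weight is at most $Tm_0$ and is congruent to $Tm_0$ modulo $H$. Hence $T>t$, and $T\equiv t\pmod q$ by Theorem 3. So $T\ge t+q$.

Listed by increasing degree, the members have degrees at most $0,1,2,\dots$ respectively. By Lemma 2(ii) the weight is at least
$$\Big(t+q-\frac1\rho\binom{t+q}2\Big)m_0\ge(t+\varepsilon q-o(1))m_0 .$$
This is impossible, since $H\le D=o(m_0)$. So $tm_0+H$ is a gap.

(ii) Let $t=\lfloor\min\{r,\rho\}\rfloor\le\sqrt D$ and $s=\lfloor t/8\rfloor$. As $R\ge\frac12$, we may assume that $t$ is large. Then $m_i\ge m_0/2$ for $i\le s$.

Consider an $M$-sequence $(g_0,\dots,g_\delta)$ of weight less than $s^2m_0/4$. By (2) with $c=2$ it has $g_s\le s$, and therefore $s\ge g_s\ge\dots\ge g_\delta$. There are at most $D^s$ such tails. Since $g_i<s^2/2$ for $i<s$, there are also at most $D^s$ initial parts. So there are at most $D^{t/4}$ such sequences.

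On the other hand $m_0/G\ge\binom Dt/D\ge D^{t/2-1}$. Hence $[s^2m_0/8,s^2m_0/4)$ contains a gap.

(iii) Put $c=\alpha-6$. We may assume that $\rho^c$ exceeds a large constant. Then $c\ge1$ and $b+c$ is large. By (3),
$$d>A_{c+5}(b)>2^{b+c}.\tag5$$
Also $1-cx\le\rho^{-c}\le\frac12$, so $x\ge1/(2c)$. Thus $r=D/\rho$ and $D-r=xD$ are both at least $D/(2\log_2D)$. It follows that $m_0\ge e^{\sqrt D}$, and that
$$m_i=m_0\prod_{t<i}\frac{D-r-t}{D-t}\ge\tfrac12x^im_0\qquad(0\le i\le D^{1/8}).\tag6$$

Let $i_0=2bc$, which is at most $D^{1/8}$. Call an $M$-sequence $g=(g_0,\dots,g_\delta)$ *light* if its weight is less than $\rho^cm_0/4$.

The probability distribution $\rho^{-c}\binom{i+c-1}ix^i$ on $i\ge0$ has mean $c(\rho-1)\le i_0/2$, so at least half its mass lies on $[0,i_0]$. By (2) and (6), a light sequence therefore has $g_{i_0}<\binom{i_0+c-1}{i_0}$. Replacing $g_i$ by $\binom{i+c-1}i$ for $i<i_0$ then gives an $M$-sequence again. Let $\Gamma(g)$ be its lexicographic multicomplex in $c$ variables.

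For $i_0\le i\le D^{1/8}$, call a light sequence *$i$-rigid* if $\Gamma(g)$ has no minimal nonmember, with respect to divisibility, of degree in $(i,i^5]$. In that case $g_0,\dots,g_i$ determine all $g_t$ with $t\le i^5$. The later entries contribute to the weight at most
$$m_0\sum_{t>i^5}\binom{t+c-1}tx^t\le m_0\frac{x^{i^5/2}}{(1-\sqrt x)^c}\le m_0e^{-i^5/(2\rho)}(2\rho)^c\le m_0e^{i-i^4}.$$
For $t\le i$, (6) gives $2g_t<\rho^cx^{-i}\le e^ii^i\le e^{i^2}$. So there are at most $e^{i^3}$ possibilities for $g_0,\dots,g_i$. The number of weights of sequences that are $i$-rigid for some $i$ is therefore at most
$$\sum_{i_0\le i\le D^{1/8}}e^{i^3}\Big(1+e^{i-i^4}\frac{m_0}G\Big)<\frac{m_0}G .$$
Choose a multiple $n$ of $G$ in $[\rho^cm_0/8,\rho^cm_0/4)$ that is not among them. We claim that $n$ is a gap.

Suppose that $n$ is the weight of $g$. Put $y_{-1}=i_0$ and $y_t=y_{t-1}^5$, and let $s$ be least with $y_{s-1}>D^{1/8}$. For $0\le t<s$ there is a minimal nonmember $u_t$ of $\Gamma(g)$ with $y_{t-1}<\deg u_t\le y_t$.

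We check that $u_t>u_{t+1}$. Let $v$ be the largest divisor of $u_{t+1}$ of degree $\deg u_t$. Then $v\in\Gamma(g)$, so $v<u_t$. Since their degrees are equal, $v$ involves a variable beyond the first position where it differs from $u_t$. Hence $v$ and $u_{t+1}$ have the same exponents up to and including that position, and $u_{t+1}<u_t$.

Let $A=A_{c+2}$. Since $b+c$ is large, $3y_0=3(2bc)^5\le A_3(b+c-1)\le A(b)$. Lemma 8 gives $D^{5/8}<y_s\le A^2(b)$. Using $A(t)\ge t^2$, $b\le A^{b-1}(1)$ and (3), we obtain
$$D\le A^3(b)\le A^{b+2}(1)=A_{c+3}(b+2)\le A_{c+5}(b).$$
This contradicts (5). ∎

When $\rho$ is bounded, Theorems 4(i) and 7(iii) match, and $\alpha(d)-\alpha$ is bounded.

**Corollary 9.** *Fix $\varepsilon>0$. For $\varepsilon d\le k<d$,*
$$N(d,k)\asymp\Big(\frac{d+1}{k+1}\Big)^{\alpha(d)}\binom{d+1}{k+1},$$
*with constants depending only on $\varepsilon$.* ∎

In fixed codimension we can be more precise.

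**Theorem 10.** *If $j=d-k\ge2$ is fixed and $d\to\infty$, then*
$$N(d,k)=\binom{d+1}{k+1}+(1+o(1))\sqrt{\frac{2d}{j-1}}\binom d{k+1}.$$

*Proof.* Constants here may depend on $j$. We have $m_i\asymp d^{j-i}$ for $i\le j$, $m_j=1$, and $m_i=0$ for $j<i\le\delta$. Put $\tau=\sqrt{2m_1/m_2}=\sqrt{2d/(j-1)}$ and fix $0<\varepsilon<1$.

Let $t=\lfloor(1-\varepsilon)\tau\rfloor$. An $M$-sequence with $g_1\le t$ has $g_i\le\binom{t+i-1}i$, so its weight is at most $m_0+(t+(1-\varepsilon)^2+o(1))m_1$. One with $g_1>t$ has weight at least $m_0+(t+1)m_1$. Hence $m_0+(t+1)m_1-1$ is a gap.

Now let $n\ge m_0+(1+\varepsilon)\tau m_1$. Put $h_2=\lceil d^{3/4}\rceil$ and $h_i=(j-i)d$ for $3\le i\le j$, so that $\sum h_im_i=o(m_1)$. Expand $n-m_0-\sum h_im_i$ greedily as $\sum_{i=1}^ja_im_i$. Then $a_2<\tau^2/2$, and $a_i\le d$ for $i\ge2$. Set $g_0=1$, $g_1=a_1$ and $g_i=a_i+h_i$ for $2\le i\le j$. For large $d$ we have
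$$d^{3/4}\le g_2\le\binom{g_1+1}2,\qquad jd\ge g_3\ge\dots\ge g_j .$$
Since $g_2^{\langle2\rangle}=\Omega(d^{9/8})$, this is an $M$-sequence, and its weight is $n$. ∎

## 6. The case of low-dimensional faces

We now show that Theorem 7(i) is sharp when $k$ is small.

**Theorem 11.** *As $d\to\infty$, uniformly for $1\le k\le d^{1/200}$,*
$$N(d,k)=(1+o(1))\sqrt{\frac{2qd}{k+1}}\binom{d+1}{k+1},$$
*where $q$ is given by (1).*

Throughout this section $k$ lies in this range and $d$ is large. The numbers $\sigma_\lambda$ will bring us within $\beta_1=m_0/\rho$ of a prescribed weight, much as in [BL, Section 5]. The new difficulty is to correct the remaining error exactly, at negligible expense.

Let $E_j$ be the set of multiples of $H_j$ in $[0,\beta_j)$, and write $\|\cdot\|$ for the distance to the nearest integer. Put
$$P=\lfloor D^{1/90}\rfloor,\qquad L=P^8 .$$

There is a polynomial $Q(X)$ of degree at most $P$, with coefficients in $\{0,\pm1\}$ and $Q(0)=1$, that is divisible by $(X-1)^{r+1}$. This is the classical pigeonhole argument, cf. [BP]. Among the $2^{P+1}$ polynomials of degree at most $P$ with coefficients in $\{0,1\}$, the list of the first $r+1$ Taylor coefficients at $1$ takes at most $(P+2)^{(r+1)^2}=2^{o(P)}$ values. Subtract two polynomials with the same list, and divide by the lowest term. Note that $Q(S^t)m=0$ for every $t\ge1$.

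The next lemma is the main step. Its use of a Hankel determinant follows an idea of Pisot [Pi].

**Lemma 12.** *Let $r>40$. Let $\theta\in\mathbb R$ and $z_0,\dots,z_L\in\mathbb Z$, and suppose that $y_i=z_i-\theta m_i$ satisfies $|y_i|\le\eta\le P^{-9}$ for $0\le i\le L$. Then $\|\theta n\|\le\eta$ for all $n\in E_{40}$.*

*Proof.* *Step 1: $y$ is a quasi-polynomial.* For $1\le t\le P+1$, the entries of $Q(S^t)y=Q(S^t)z$ are integers of absolute value at most $(P+1)\eta<1$. So they vanish wherever they are defined.

Extend $y$ and $z$ to $\mathbb Z$ by the recurrence with $t=1$. The extreme coefficients of $Q$ are $\pm1$, so $z$ remains integral, and $y=z-\theta m$ still holds. We can write
$$y_i=\sum_\zeta p_\zeta(i)\zeta^i,\qquad\sum_\zeta(\deg p_\zeta+1)\le P,$$
with distinct nonzero $\zeta\in\mathbb C$ and nonzero polynomials $p_\zeta$.

The sequence $Q(S^t)y$ satisfies the same recurrence and has more than $P$ consecutive zeros, so it vanishes identically. Comparing leading coefficients gives $Q(\zeta^t)=0$ for $t=1,\dots,P+1$. Two of these powers must coincide, so each $\zeta$ is a root of unity of order at most $P$.

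*Step 2: the $p_\zeta$ are small.* Let $B$ be the maximum of all $|p_\zeta|$ on the real interval $[0,L]$, say $B=|p_{\zeta_0}(\xi)|$. Markov's inequality for polynomials gives $|p_\zeta'|\le2P^2B/L$ on that interval.

Average $y_i\zeta_0^{-i}$ over $P^4$ consecutive integers of $[0,L]$ within distance $P^4$ of $\xi$. At these points $|p_\zeta(i)-p_\zeta(\xi)|\le2B/P^2$. For $\zeta\ne\zeta_0$ we have $|1-\zeta/\zeta_0|\ge4/P^2$, so the average of $(\zeta/\zeta_0)^i$ has modulus at most $P^{-2}$. Hence $\eta\ge B-3B/P\ge B/2$. Repeated use of Markov's inequality now gives
$$|p_\zeta^{(j)}|\le2\eta P^{-5j}\quad\text{on }[0,L],\qquad j\ge0.\tag7$$

*Step 3: only $\zeta=1$ can occur.* By Lemma 2(iii), $v=\Delta^{40}\mathcal Ly=\Delta^{40}\mathcal Lz$ is an integer sequence. Write $v_i=\sum_\zeta f_\zeta(i)\zeta^i$ with polynomials $f_\zeta$. For $f_\zeta\ne0$ let $\mu_\zeta=\deg f_\zeta+1$, and let $\kappa_\zeta>0$ be the modulus of the constant $f_\zeta^{(\mu_\zeta-1)}$. Put $\nu=\sum\mu_\zeta\le3P$. We claim that
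$$\kappa_\zeta\le P^{-2\mu_\zeta}.\tag8$$

Let $\zeta\ne1$. The leading term of $f_\zeta(i)$ is that of $p_\zeta(i)$ multiplied by $-\zeta^{-1}(\zeta-1)^{42}i^2$. In particular $f_\zeta\ne0$ and $\mu_\zeta=\deg p_\zeta+3$. By (7),
$$\kappa_\zeta\le2^{43}(P+2)^2\eta P^{-5(\mu_\zeta-3)}\le P^{-2\mu_\zeta}.$$

For $\zeta=1$, the polynomial $\mathcal Lp_1$ has degree at most $P+1$ and modulus at most $10D^2\eta\le D^2$ on $[1,L-1]$. The number $\kappa_1$ is the modulus of its derivative of order $\mu_1+39$. Markov's inequality gives $\kappa_1\le D^2P^{-5(\mu_1+39)}\le P^{-2\mu_1}$. This proves (8).

Suppose that $\nu>0$. Newton's formula gives
$$v_{i+j}=\sum_\zeta\ \sum_{s,t<\mu_\zeta}\Delta^{s+t}f_\zeta(0)\,\binom is\zeta^i\,\binom jt\zeta^j .$$
So the Hankel matrix $(v_{i+j})_{0\le i,j<\nu}$ factors as $V^{T}WV$, where $V$ has the rows $\big(\binom is\zeta^i\big)_{0\le i<\nu}$ for $0\le s<\mu_\zeta$.

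The matrix $W$ is block diagonal with anti-triangular blocks, and $|\det W|=\prod\kappa_\zeta^{\mu_\zeta}$. The rows of $V$ are the initial values of a basis of solutions of a recurrence of order $\nu$, so $V$ is nonsingular. The row indexed by $(\zeta,s)$ has squared length at most $\nu^{2s+1}$. Hadamard's inequality and (8) give
$$0<|\det(v_{i+j})|\le\prod_\zeta(\nu P^{-2})^{\mu_\zeta^2}<1 .$$
This is impossible for an integer matrix. Hence $\nu=0$, no $\zeta\ne1$ occurs, and $y$ is a polynomial obeying (7).

*Step 4: conclusion.* For $40\le j\le r$ let $Z_j=(-\Delta)^jz_0\in\mathbb Z$. By (7),
$$|Z_j-\theta\beta_j|=|\Delta^jy_0|\le2\eta P^{-200}\le\eta D^{-2}.$$
By (4), the integer $(D-j)Z_{j+1}-t_jZ_j$ has absolute value less than $1$ for $40\le j<r$, so it is zero. Therefore $Z_j=\theta_0\beta_j$ for $40\le j\le r$, where $\theta_0=Z_{40}/\beta_{40}$. It follows that $\theta_0H_{40}\in\mathbb Z$. For $n\in E_{40}$ we get $\|\theta n\|\le|\theta-\theta_0|\beta_{40}\le\eta$. ∎

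Say that a set $E\subset\mathbb Z$ has *cost at most $K$* if $s+E\subseteq\Sigma$ for some $s\in\Sigma$ with $s\le Km_0$. Cost is subadditive under sums of sets. Given integers $U_\lambda\ge0$ for $\lambda\le\delta$, the set of integer combinations $\sum u_\lambda\sigma_\lambda$ with $|u_\lambda|\le U_\lambda$ has cost at most $\sum\lambda U_\lambda$: take $s=\sum U_\lambda\sigma_\lambda$.

We will use Håstad's transference theorem [H]. *If $\Lambda$ is a lattice of full rank in a Euclidean space of dimension $L$, and $t$ is a point of that space, then the dual lattice contains a vector $y\ne0$ with*
$$\operatorname{dist}(t,\Lambda)\le(6L^2+1)\,\|\langle y,t\rangle\|\big/|y| .$$

We also need the estimate
$$\beta_j(i)=(1+o(1))\beta_j\qquad(0\le i\le D^{2/3},\ 0\le j\le r).\tag9$$
For $j=r$ it is trivial. For $j<r$ the two terms defining $\beta_j(i)$ are $(1-O(ri/D))\beta_j$ and $O(i/D)\beta_j$.

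**Lemma 13.** *The set $E_1$ has cost $O(D^{0.46})$.*

*Proof.* Let $r'$ be the largest odd integer not exceeding $r$, which is the last index with $\beta_{r'}\ne0$. Put $J=\min\{40,r'\}$. We first bound the cost of $E_J$. If $J=r'$, then $H_J=\beta_J$ and $E_J=\{0\}$.

Otherwise $J=40<r$. Let $\mathbf m=(m_0,\dots,m_L)$ and $\Lambda=\mathbb Z^{L+1}\cap\mathbf m^\perp$. The dual lattice consists of the orthogonal projections $y=z-\theta\mathbf m$ of the vectors $z\in\mathbb Z^{L+1}$ onto $\mathbf m^\perp$.

Given $n\in E_{40}$, Lemma 2(iv) provides $a\in\mathbb Z^{L+1}$ with $\langle a,\mathbf m\rangle=n$. Let $t=a-n\mathbf m/|\mathbf m|^2$ be its projection. Then $\langle y,t\rangle=\langle z,a\rangle-\theta n$, so
$$\|\langle y,t\rangle\|=\|\theta n\|\le P^9|y| .$$
The inequality follows from Lemma 12 if $|y|\le P^{-9}$, and is trivial otherwise.

By Håstad's theorem we can change $a$ by a vector of $\Lambda$ so that $|a|\le7L^2P^9+1=O(P^{25})$. Subtracting $a_0$ times the coefficient vector of $Q$ makes $a_0=0$ and keeps all entries $O(P^{25})$. Since $m_i=\sigma_i-\sigma_{i-1}$, we obtain $n=\sum_{\lambda\le L}u_\lambda\sigma_\lambda$ with $u_\lambda=O(P^{25})$. So $E_J$ has cost $O(P^{41})=O(D^{0.46})$.

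It remains to show that passing from $E_j$ to $E_{j-1}$ adds $O(D^{0.35})$ to the cost, for $2\le j\le J$. Let $n\in E_{j-1}$. By (4), $\beta_{j-1}\le D\beta_j$, and $\beta_{j-1}$ has order at most $r$ modulo $H_j$. Also
$$\beta_{j-1}(1)=\beta_{j-1}-\beta_j=\pm\Delta^j\sigma_0 .$$
Hence for some integer $0\le u<r$, the number $n'=n+u\beta_{j-1}(1)$ is a multiple of $H_j$ in $[0,rD\beta_j)$.

For the powers of two $h=1,2,4,\dots$ up to $D^{0.35}$, put
$$e_h=\sum_{0\le i_1,i_2,i_3<h}\beta_j(1+i_1+i_2+i_3)=\pm(S^h-1)^3\Delta^{j-2}\sigma_0 .$$
These are multiples of $H_j$, and $e_h=(1+o(1))h^3\beta_j$ by (9). The largest exceeds $rD\beta_j$, consecutive ones have ratio less than $9$, and $e_1=\beta_j(1)\le\beta_j$. So greedily subtracting at most eight copies of each $e_h$ from $n'$ leaves an element of $E_j$.

Each $e_h$ is a combination of $O(1)$ numbers $\sigma_\lambda$, with $\lambda=O(h)$ and bounded coefficients. The added cost is therefore $O(r+\sum h)=O(D^{0.35})$. ∎

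*Proof of Theorem 11.* The lower bound is Theorem 7(i).

For the upper bound, Lemma 13 gives $s\in\Sigma$ with $s+E_1\subseteq\Sigma$ and $s=o(\sqrt\rho\,m_0)$. Fix $\varepsilon>0$, and let $n\ge(1+\varepsilon)\sqrt{2q\rho}\,m_0$ be a multiple of $G$. Since $\gcd(m_1,H)=G$ and $H=qG$, there is an integer $T$ such that
$$F=Tm_1-(n-m_0-s)$$
is a multiple of $H$ in $[0,qm_1)$. It satisfies $T\ge(1+\varepsilon-o(1))\sqrt{2q\rho}$.

Let $\tau_\lambda=\lambda m_1-\sigma_\lambda$. This is a multiple of $H$, nondecreasing for $0\le\lambda\le\delta$. By (9), for $1\le\lambda\le D^{2/3}$,
$$\tau_{\lambda+1}-\tau_\lambda=(1+o(1))\lambda\beta_1,\qquad\tau_\lambda=(1+o(1))\binom\lambda2\beta_1 .$$

Let $\lambda_1\le\delta$ be largest with $\tau_{\lambda_1}\le F$. As $F<q\rho\beta_1$, we have $\lambda_1\le(1+o(1))\sqrt{2q\rho}$, and the remainder $F-\tau_{\lambda_1}$ is $O(\rho^{1/2}\beta_1)$. A second such step uses $\lambda_2=O(\rho^{1/4})$ and leaves $O(\rho^{1/4}\beta_1)$. Finally, since $(1-o(1))\beta_1\le\tau_2\le\beta_1$, we can take $O(\rho^{1/4})$ further terms $\lambda_t=2$ so that
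$$F'=\sum_t\tau_{\lambda_t}-F\in E_1 .$$

For large $d$ we have $\sum_t\lambda_t\le(1+o(1))\sqrt{2q\rho}\le T$. Therefore
$$n-m_0=(s+F')+\sum_t\sigma_{\lambda_t}+\Big(T-\sum_t\lambda_t\Big)m_1$$
is a sum of elements of $\Sigma$, and $n$ is realizable. ∎
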